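\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\AHbar}{\mathrm{A}\overline{\mathrm{H}}}
\newcommand{\AIbar}{\mathrm{A}\overline{\mathcal{I}}}
\newcommand{\PSLC}{{\rm PSL}_2({\bf C})}
\newcommand{\PSLR}{{\rm PSL}_2({\bf R})}
\newcommand{\CP}{{\bf CP}^1}

\begin{document}

\title[Pinching and twisting Kleinian surface groups]{Pinching, twisting, and the augmented moduli space of Kleinian surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canary and Storm showed that the moduli space of unmarked Kleinian surface groups has a sequentially compact augmentation, analogous to the Deligne-Mumford compactification. We give a short proof of their theorem from Bers' bound for pants decompositions, Fenchel-Nielsen coordinates and Chuckrow's theorem. Thurston's theorem on maximal subsurfaces of convergence is replaced by a high power of a Dehn twist and a computation with $2\times 2$ matrices.
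\end{abstract}

\maketitle

\section*{}

Hyperbolic surfaces of a fixed topological type can leave moduli space only by pinching curves, and adding the pinched surfaces makes moduli space compact. Canary and Storm \cite{CS} found a $3$-dimensional counterpart of this fact. They enlarge the deformation space of Kleinian surface groups by allowing the surface $S$ to be cut along a multicurve of parabolics. Their main theorem says that the quotient $\AIbar(S,\partial S)$ of the enlarged space by the mapping class group is sequentially compact.

Their proof combines two earlier results. A theorem of Canary, Minsky and Taylor \cite[Thm.~5.5]{CMT} provides a re-marked subsequence which converges off a multicurve $a$. This does not yet give a limit, because in three dimensions a curve crossing $a$ may stay bounded while $a$ is pinched. They therefore also use Thurston's structure theorem for arbitrary sequences of surface groups \cite[Thm.~6.2]{Th2}, which produces a maximal subsurface of convergence.

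The point of this note is that there is no need to find out which crossing curves stay bounded, since a second re-marking makes all of them diverge. Twisting along $a$ has no effect on the complement of $a$. On the other hand, for a \emph{single} Kleinian surface group, high twisting sends the trace of any crossing curve to infinity. This is a short matrix computation. We twist each term of the sequence far enough, and Thurston's theorem drops out of the argument.

We do not quote the theorem of Canary, Minsky and Taylor either. We prove the case we need, following their strategy of comparison with a hyperbolic surface, but using only finitely many ideal triangles. The whole proof then rests on three textbook facts, which are stated in the first section.

\section{Preliminaries}

Throughout, $S$ is a compact oriented surface whose components have negative Euler characteristic. It may be disconnected and it may have boundary. The letter $R$ denotes a connected surface of this kind. A \emph{multicurve} is a possibly empty collection of disjoint, pairwise non-isotopic simple closed curves, none trivial or peripheral, considered up to isotopy. A closed curve \emph{crosses} a multicurve if it cannot be freely homotoped off it. A surface carries only finitely many multicurves up to orientation-preserving homeomorphisms which fix its boundary and punctures.

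Let $\Hs(R,\partial R)$ be the set of conjugacy classes of discrete faithful representations $\rho:\pi_1(R)\to\PSLC$ under which the boundary curves are parabolic. To \emph{re-mark} $\rho$ is to precompose it with an orientation-preserving homeomorphism of $R$ fixing $\partial R$ pointwise. Since $\pi_1(R)$ is torsion-free, a discrete faithful representation takes each nontrivial element to a parabolic or loxodromic.

\begin{lem}\label{fix}
If $\rho\in\Hs(R,\partial R)$ and $g,h\in\pi_1(R)$ do not commute, then $\rho(g)$ and $\rho(h)$ have no common fixed point in $\CP$.
\end{lem}

\begin{proof}
A nonabelian subgroup of $\pi_1(R)$ contains a free group of rank two, whereas the stabilizer of a point in $\PSLC$ is solvable.
\end{proof}

The lemma applies to generators of the stabilizers of two distinct lifts of a multicurve, or of $\partial R$, to the universal cover. Indeed, these have distinct axes for a hyperbolic metric on $R$ with geodesic boundary.

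Here are the three facts we assume. In the first two, $\Sigma$ is a connected oriented surface of finite type with $\chi(\Sigma)<0$, and hyperbolic metrics are complete and of finite area.

\begin{enumerate}
\item[(B)] \emph{Bers' bound} (\cite{Bers}, \cite[Ch.~5]{Buser}). There is a constant $L=L(\Sigma)$ such that every hyperbolic metric on $\Sigma$ has a pants decomposition by closed geodesics of length at most $L$.

\item[(FN)] \emph{Fenchel-Nielsen coordinates} (\cite[Ch.~II]{Abikoff}). Given a pants decomposition $P$, a marked hyperbolic metric on $\Sigma$ is determined by a length and a twist angle for each curve of $P$. A Dehn twist about such a curve changes its angle by $2\pi$ and fixes the other coordinates. Suppose that along a sequence of metrics all the lengths and angles have finite limits, and let $a'\subset P$ consist of the curves whose lengths tend to $0$. Then the holonomies, restricted to any component of $\Sigma-a'$, converge up to conjugacy in $\PSLR$.

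\item[(C)] \emph{Chuckrow's theorem} (\cite{Chuckrow,Jorgensen}). A limit of discrete faithful representations of $\pi_1(R)$ in $\PSLC$ is discrete and faithful.
\end{enumerate}

The last assertion of (FN) is the continuous dependence of a pair of pants on its three boundary lengths in $[0,\infty)$, with length $0$ meaning a cusp, together with the continuity of gluing along curves of positive length.

\section{The augmented deformation space}

We recall the definitions of \cite[Secs.~4--6]{CS}. For a multicurve $a$ in $S$, write $c(a)$ for the set of components of the complement of an open collar neighborhood of $a$. A point of $\AHbar(S,\partial S)$ is a pair
\[ x=(\{\rho_F\}_{F\in c(a)},a), \]
where $a$ is a multicurve and $\rho_F\in\Hs(F,\partial F)$ for each $F$. For a free homotopy class $\gamma$ of closed curves in $S$, set
\[
\tr^2(x,\gamma)=
\begin{cases}
\tr^2\rho_F(\gamma) & \text{if $\gamma$ is homotopic into $F\in c(a)$,}\\
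\infty & \text{if $\gamma$ crosses $a$.}
\end{cases}
\]
The \emph{algebraic topology} is the coarsest one for which all the functions $\tr^2(\cdot,\gamma)$ are continuous maps to $\CP$. Thus $x_n\to x$ if and only if $\tr^2(x_n,\gamma)\to\tr^2(x,\gamma)$ for every $\gamma$.

The group $\Mod(S)$ of orientation-preserving mapping classes acts by moving the multicurve and changing the markings, so that
\[ \tr^2(\phi\cdot x,\gamma)=\tr^2(x,\phi^{-1}(\gamma)). \]
The \emph{augmented moduli space} $\AIbar(S,\partial S)$ is $\AHbar(S,\partial S)/\Mod(S)$, with the quotient topology.

\section{The pinched multicurve}

In this section we find a multicurve off which a given sequence converges. It is convenient always to have a puncture. Let $\Sigma$ be the interior of $R$ if $\partial R\neq\emptyset$, and let $\Sigma=R-\{p\}$ for some point $p$ if $R$ is closed. We regard representations of $\pi_1(R)$ as representations of $\pi_1(\Sigma)$.

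\begin{lem}\label{dominate}
For each $\rho\in\Hs(R,\partial R)$ there are a complete finite area hyperbolic metric $X$ on $\Sigma$ and a $\rho$-equivariant $1$-Lipschitz map $f:\widetilde X\to{\bf H}^3$.
\end{lem}

\begin{proof}
Take an ideal triangulation of $\Sigma$. If $R$ is closed, obtain it by adding diagonals to the standard $4g$-gon with vertex $p$, so that every edge is an essential loop in $R$. Lift it to the universal cover $\widetilde\Sigma$.

We assign to the ideal vertices $v$, equivariantly, points $\xi(v)\in\CP$ so that the two ends of each edge receive distinct points. If $\partial R\ne\emptyset$, let $\xi(v)$ be the fixed point of the parabolic group $\rho(\Stab v)$, and apply Lemma \ref{fix}. If $R$ is closed, the vertices form one orbit and $\rho(\Stab v)$ is trivial. Send one vertex to a point fixed by no nontrivial element of the countable group $\rho(\pi_1(R))$, and extend equivariantly. The ends of an edge then receive distinct points because the edge is essential in $R$.

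Let $f$ map each triangle homeomorphically onto the ideal triangle of ${\bf H}^3$ spanned by the images of its vertices, equivariantly and compatibly along the edges. Pulling back the metric presents $\Sigma$ as finitely many ideal triangles glued by isometries of their sides. This is a finite area hyperbolic metric $X$, and $f$ is $1$-Lipschitz because it preserves lengths of paths.

Since $\rho(\Stab v)$ is parabolic or trivial, we can choose small horospheres about the points $\xi(v)$ equivariantly. They cut the corners of the triangles in horocyclic arcs which match across the edges. These arcs close up around each puncture of $\Sigma$, so the punctures are cusps and $X$ is complete.
\end{proof}

\begin{prop}\label{pinch}
Let $\{\rho_n\}$ be a sequence in $\Hs(R,\partial R)$. After passing to a subsequence and re-marking, there is a multicurve $a$ in $R$ such that for each $F\in c(a)$ the restrictions $\rho_n|_{\pi_1(F)}$ converge, up to conjugacy, to an element of $\Hs(F,\partial F)$.
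\end{prop}

\begin{proof}
Let $X_n$ and $f_n$ be given by Lemma \ref{dominate}. We re-mark $\rho_n$, $X_n$ and $f_n$ together, by homeomorphisms which fix $p$ in the closed case, and we pass to subsequences freely. By (B) and the finiteness of the number of types of multicurves, we may assume that one pants decomposition $P$ of $\Sigma$ has all its curves of length at most $L$ in every $X_n$. After Dehn twists about $P$, the twist angles lie in $[0,2\pi]$. We may then assume that all the lengths and angles converge. Let $a'\subset P$ consist of the curves whose lengths tend to $0$.

Let $F'$ be a component of $\Sigma-a'$. By (FN), we can identify each $\widetilde X_n$ with ${\bf H}^2$ so that the holonomies $j_n$ converge on $\pi_1(F')$. Fix $o\in{\bf H}^2$ and $O\in{\bf H}^3$, and conjugate $\rho_n$ and move $f_n$ accordingly so that $f_n(o)=O$. For each $g\in\pi_1(F')$,
\[ d(O,\rho_n(g)O)\le d(o,j_n(g)o), \]
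and the right side is bounded. Hence a subsequence of $\{\rho_n\}$ converges on the finitely generated group $\pi_1(F')$. The translation length of $\rho_n(g)$ is at most that of $j_n(g)$, and translation length is continuous on $\PSLC$. So in the limit the peripheral curves of $F'$ have translation length $0$. Do this for each $F'$ in turn.

If $\partial R\neq\emptyset$, let $a=a'$. If $R$ is closed, the curves of $a'$ are essential in $R$, and two of them can be isotopic in $R$ only by cobounding an annulus containing $p$. This happens for at most one pair; if it does, delete one curve of the pair. Call the resulting multicurve $a$. In all cases each $F\in c(a)$ is, up to isotopy, one of the surfaces $F'$, with $p$ filled in if it is a puncture of $F'$. Thus $\pi_1(F')\to\pi_1(F)$ is onto and $\rho_n|_{\pi_1(F)}$ converges. The limit is discrete and faithful by (C). The boundary curves of $F$ have translation length $0$ in this limit, so they are parabolic.
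\end{proof}

\medskip\noindent
{\bf Historical Remarks.} Proposition \ref{pinch} is the case of \cite[Thm.~5.5]{CMT} used by Canary and Storm, and the plan of dominating by hyperbolic surfaces and letting these degenerate is that of \cite{CMT}. The map in Lemma \ref{dominate} is the simplest kind of pleated surface in Thurston's sense; see Gupta and Su \cite{GS} for domination of general representations by this method. Puncturing a closed surface and sending the puncture to a generic point of $\CP$ is a device used by Bonahon and Wong \cite{BW}. Here it lets us avoid spiralling leaves and any discussion of accidental parabolics. Whang \cite{Whang} proves a related compactness criterion for representations which need not be discrete.

\section{The traces of twisted curves}

The next lemma takes the place of Thurston's theorem. It concerns one fixed representation, and no uniformity is needed.

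\begin{lem}\label{twist}
Let $\rho\in\Hs(R,\partial R)$, and let $D$ be the product of the right Dehn twists about the components of a multicurve $a$ in $R$. If $\gamma$ crosses $a$, then $|\tr^2\rho(D^k(\gamma))|\to\infty$ as $k\to\infty$.
\end{lem}

\begin{proof}
Give $R$ a hyperbolic metric with geodesic boundary, make $a$ geodesic, and regard $\gamma$ as a deck transformation. Its axis crosses distinct lifts $A_i$ of $a$, indexed in order by $i\in{\bf Z}$, with $\gamma A_i=A_{i+m}$ for some $m\ge1$. Let $c_i$ be the generator of the stabilizer of $A_i$ which translates to the right as seen from the axis. Then $c_{m+1}=\gamma c_1\gamma^{-1}$, and $D^k(\gamma)$ is represented by
\[ c_1^k c_2^k\cdots c_m^k\,\gamma. \]
To see this, start at a point $z$ of the axis between $A_0$ and $A_1$. The lift of the twisted curve follows the axis to $A_1$, runs along $A_1$ for $k$ periods, and continues along the $c_1^k$-translate of the axis. It next turns along $c_1^kA_2$, and so on, ending at $c_1^k\cdots c_m^k\gamma z$.

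Choose matrices $C_i,G\in{\rm SL}_2({\bf C})$ representing $\rho(c_i)$ and $\rho(\gamma)$, taking $\tr C_i=2$ in the parabolic case. Then $C_i$ is conjugate to
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\qquad\text{or}\qquad
\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\quad|\lambda|>1.
\]
Put $s_i(k)=k$ or $s_i(k)=\lambda^k$ respectively. In both cases $C_i^k/s_i(k)$ converges to a matrix of rank one whose image and kernel are fixed points of $\rho(c_i)$ in $\CP$. Write this limit as $u_iw_i$, a column times a row. Set $u_{m+1}=Gu_1$, which spans a fixed point of $\rho(c_{m+1})$. Then
\[
\frac{\tr(C_1^k\cdots C_m^kG)}{s_1(k)\cdots s_m(k)}
\longrightarrow \tr(u_1w_1\cdots u_mw_mG)=\prod_{i=1}^m w_iu_{i+1}.
\]
If $w_iu_{i+1}=0$, then $u_{i+1}$ spans the kernel of $u_iw_i$, and so gives a common fixed point of $\rho(c_i)$ and $\rho(c_{i+1})$. This contradicts Lemma \ref{fix}. So the limit is nonzero, while the denominator tends to infinity.
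\end{proof}

\medskip\noindent
{\bf Historical Remarks.} This computation is a trace version of Baumslag's lemma on words containing high powers \cite{Baumslag}, and arguments of its kind are familiar; traces along Dehn twist orbits are studied, for instance, in \cite{BGMW}. Canary and Storm themselves note, at the end of \cite[Sec.~6]{CS}, that twisting a geometrically finite group about a separating parabolic curve gives a sequence converging to the cut group. They use this to exhibit a point which is not closed. We use the same phenomenon to produce limits.

\section{The compactness of the augmented moduli space}

We can now prove the theorem of Canary and Storm \cite[Thm.~6.1]{CS}.

\begin{thm}\label{main}
Every sequence in $\AHbar(S,\partial S)$ has a subsequence which converges after its terms are moved by suitable elements of $\Mod(S)$. Hence $\AIbar(S,\partial S)$ is sequentially compact.
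\end{thm}

\begin{proof}
Let $\{x_n\}$ be the sequence. After passing to a subsequence and applying mapping classes, all its terms have the same multicurve $b$, say $x_n=(\{\rho_R^n\}_{R\in c(b)},b)$. Apply Proposition \ref{pinch} to each $R\in c(b)$ in turn, extending the re-markings to $S$ by the identity. We obtain multicurves $a_R\subset R$, and $a=b\cup\bigcup_R a_R$ is a multicurve in $S$. On each $F\in c(a)$ the restricted representations converge to some $\rho_F\in\Hs(F,\partial F)$. Let
\[ x=(\{\rho_F\}_{F\in c(a)},a), \]
and let $D$ be the product of the right Dehn twists about the curves of $a-b$.

List the free homotopy classes which cross $a$ but not $b$ as $\gamma_1,\gamma_2,\dots$. Each is homotopic into some $R\in c(b)$ and crosses $a_R$ there. For each fixed $n$, Lemma \ref{twist} gives an integer $k_n$ such that
\[ |\tr^2(x_n,D^{k_n}(\gamma_i))|\ge n\qquad\text{for all } i\le n. \]
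Put $y_n=D^{-k_n}\cdot x_n$. We check that $\tr^2(y_n,\gamma)\to\tr^2(x,\gamma)$ for every $\gamma$.

If $\gamma$ crosses $b$, both sides are $\infty$. If $\gamma$ crosses $a$ but not $b$, the left side tends to $\infty$ by the choice of $k_n$, and the right side is $\infty$. Otherwise $\gamma$ is homotopic into some $F\in c(a)$. It is then fixed by $D$, so
\[ \tr^2(y_n,\gamma)=\tr^2(x_n,\gamma)\longrightarrow\tr^2\rho_F(\gamma)=\tr^2(x,\gamma). \]
Therefore $y_n\to x$.
\end{proof}

\medskip\noindent
{\bf Remark.} High twisting may produce a limit with more curves than necessary, but this is easily corrected afterwards. Among all convergent re-marked subsequences with constant multicurve, choose one whose limit has the fewest curves. No further twisting of a subsequence can give a limit with a smaller multicurve. This is the maximally algebraic convergence of \cite[Sec.~8]{CS}, so the finer quotient defined there is sequentially compact as well.

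\medskip\noindent
{\bf Remark.} The embedding of the Deligne-Mumford compactification in $\AIbar(S,\partial S)$, observed in \cite[Sec.~7]{CS}, does not depend on the compactness theorem. At a Fuchsian point $\tr^2=4\cosh^2(\ell/2)$, where $\ell\in[0,\infty]$ is geodesic length. The Fuchsian points therefore form a copy of augmented Teichm\"uller space, topologized by its length functions. This subspace is $\Mod(S)$-invariant and the quotient map is open, so its quotient embeds in $\AIbar(S,\partial S)$.

\end{document}
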